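\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ev}{ev}

\title{Discrete Boussinesq-type equations:\\ the minimal number of components and a missing bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hietarinta and Zhang asked whether a three-component system on the elementary quadrilateral can contain the regular, modified and Schwarzian lattice Boussinesq equations at the same time. We prove that for systems consistent around the cube it cannot. If each edge carries at most three free values, then five components are needed for the regular and Schwarzian equations, and six for all three. No ansatz is made for the system or for the relations between its one-component forms. Both bounds are attained by explicit systems. We also solve their open problem of bilinearizing the equation C3$_{b_1}$, and give its Casoratian solutions.
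\end{abstract}

\section{Introduction}

The Boussinesq (BSQ) equation comes in a regular, a modified and a Schwarzian form, connected by Miura transformations. Each has an integrable lattice version for one dependent variable on a $3\times3$ stencil \cite{NPCQ,N97}. The same dynamics can be carried by several variables on an elementary quadrilateral, where integrability can be tested by consistency around the cube (CAC). A search based on this test gave the three-component systems B2, A2 and C3 \cite{H}, which were later derived by direct linearization \cite{ZZN}.

In their review \cite{HZ}, Hietarinta and Zhang eliminated variables from these systems. They found that B2 contains the regular equation, A2 the regular and modified ones, and C3 the modified and Schwarzian ones. They asked whether some three-component system contains all three in full generality. They also left open the bilinearization of C3$_{b_1}$, the case $b_0=0$ of C3. Further three-component CAC systems have appeared since then, namely an analogue of Q3 \cite{SZN} and a PGL(3)-invariant system \cite{NPZZ}, but to our knowledge neither question has been answered.

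Here we answer both. The first has a negative answer, and we determine how many components are needed instead (Theorem \ref{main}). The main difficulty is that the three equations could a priori sit in one system without being related by the known Miura transformations. We prove that their Lax pairs must be gauge equivalent, and then count the constants that such an equivalence costs.

The idea of measuring Miura transformations by homogeneous spaces and Galois groups comes from the continuous theory \cite{DS,W,I1}, where it has also been used to rule out B\"acklund transformations \cite{I2}. Lemma \ref{orbit} is an instance of a standard principle of Picard--Vessiot theory \cite{PS}, which we prove directly. The third-order spectral problems, and the description of $V$ and $X$ below as an eigenfunction and a ratio of eigenfunctions, are known (see e.g.\ \cite{NPZZ}). Consistency of the regular nine-point equation on $\mathbb Z^3$ was studied in \cite{SZN}; we need a converse statement, that the extension to $\mathbb Z^3$ is forced.

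Section \ref{S2} gives the definitions and the main theorem, and Section \ref{S3} the systems that attain the bounds. The bounds are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} treats C3$_{b_1}$.

\section{Discrete BSQ-type equations}\label{S2}

\subsection{Basic concepts and definitions}

The shift $T_i$ in direction $i$ is written as a subscript, so $W_{12}=T_1T_2W$. The lattice parameters $P_1=P$, $P_2=Q$, $P_3=R$ are generic, except in Section \ref{S6}. The symbols $b,b_0,b_1,\gamma,\gamma'$ denote arbitrary constants.

\begin{definition}\label{quad}
A \emph{quad system} with $k$ components consists of autonomous algebraic equations on the edges and faces of the lattice. They involve only the parameters of their own directions, have the same form in all directions, and satisfy the following conditions.
\begin{enumerate}
\item Given generic values at either end of an edge, the admissible values at the other end form an irreducible variety of dimension $e$, and are again generic. If there are no edge equations, $e=k$.
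\item Generic data on any two adjacent edges of a face determine the fourth vertex rationally, and the other two edges are then generic.
\item The system is CAC.
\end{enumerate}
\end{definition}

The systems B2, A2 and C3 have $k=3$ and $e=2$. As usual, a quad system is consistent on $\mathbb Z^d$ for all $d$ \cite{BS} and has a generic solution there. By condition 2, the values on the edges at one vertex, or on a monotone path, are constrained only by the edge equations. A monotone path determines the box that it spans rationally.

We number the vertices $(0,0),(1,0),(1,1),(2,1),\dots$ of the \emph{staircase} by $j=0,1,2,3,\dots$, and likewise for $j<0$. We write $W(j)$ for the value at the vertex $j$. The faces spanned by three consecutive vertices cover the \emph{four diagonals} $-1\le n-m\le2$.

\subsection{The one-component forms}

The systems B2, A2 and C3 can all be written as
\begin{equation}\label{three}
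\eta_i+\zeta=F(W,W_i),\qquad \eta+\zeta_{12}=\theta_{12},
\end{equation}
with $W=U,V,X$, respectively, and
\begin{align*}
\text{B2:}\quad&F(s,t)=st,&\theta_{12}&=UU_{12}+b(U_{12}-U)+\frac{P-Q}{U_1-U_2},\\
\text{A2:}\quad&F(s,t)=-t/s,&\theta_{12}&=\frac{V(PV_2-QV_1)}{V_{12}(V_1-V_2)},\\
\text{C3:}\quad&F(s,t)=\log(t-s),&e^{\theta_{12}}&=b_0X+b_1+\frac{N_{12}}{X_2-X_1},
\end{align*}
where $N_{12}=P(X_1-X)(X_{12}-X_2)-Q(X_2-X)(X_{12}-X_1)$. The subscripts of $\theta$ label the face, and the logarithms only abbreviate multiplicative relations. The variables $(x,y,z)$ of \cite{HZ} are $(U,\eta,\zeta)$, $(1/V,\eta/V,-\zeta)$ and $(X,e^\eta,e^\zeta)$.

Eliminating $\eta$ and $\zeta$ gives
\begin{equation}\label{nine}
\begin{split}
T_2\theta_{12}-T_1\theta_{12}={}&F(W_{122},W_{1122})-F(W_{112},W_{1122})\\
&+F(W,W_2)-F(W,W_1).
\end{split}
\end{equation}
These are the \emph{regular}, \emph{modified} and \emph{Schwarzian} nine-point equations of \cite[Section 3]{HZ}. We allow $P_i$ to be replaced by $P_i-\gamma$ in the modified equation and by $P_i-\gamma'$ in the Schwarzian one. A solution of \eqref{nine} is determined by free data on the four diagonals.

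\begin{definition}
A quad system \emph{contains} one of these equations (in full generality) if some rational function $W$ of the components at one vertex, independent of the lattice parameters, has the following property. On the generic solution, $W$ satisfies \eqref{nine} and its values on the four diagonals are algebraically independent.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{main}
Consider a quad system with $k$ components and $e\le3$ that contains the regular BSQ equation.
\begin{enumerate}
\item[(a)] If it also contains the modified equation, then $k\ge3$.
\item[(b)] If it also contains the Schwarzian equation, then $k\ge5$.
\item[(c)] If it contains all three equations, then $k\ge6$.
\end{enumerate}
For all $b,b_0,b_1$ these bounds are attained by systems with $e=2$ and $\gamma=\gamma'=0$.
\end{theorem}

Since $e\le k$, \emph{no three-component quad system contains both the regular and the Schwarzian equation}. For larger $k$ the bound on $e$ excludes uncoupled sums, such as C3 together with the two-component form of A2.

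\section{A six-component form}\label{S3}

On every edge we impose
\begin{subequations}\label{six}
\begin{align}
x_i-x&=y_iz,\label{e1}\\
y&=(u_i-u')\,y_i,\label{e2}\\
z_i&=(u'_i-u'')\,z,\label{e3}\\
yz_i\,(u''_i-u-b)&=P_iy_iz-b_0x-b_1.\label{e4}
\end{align}
\end{subequations}
Up to a gauge, these are among the shift relations of the direct linearization scheme \cite{ZZN}. What matters here is that they close on six variables, with no further equation on the face.

\begin{proposition}\label{P6}
Equations \eqref{six} form a quad system with $k=6$ and $e=2$. It contains the regular equation in $U=u$, the modified one in $V=1/y$, and the Schwarzian one in $X=x$.
\end{proposition}

\begin{proof}
Given one end of an edge, $y$ and $z$ at the other end are free and determine the rest, so $e=2$.

Consider the two edges that end at the vertex $12$. There \eqref{e1} determines $x_{12}$ and $y_{12}$, and \eqref{e3} determines $z_{12}$ and $u'_{12}$. Taking $u''_1,u''_2$ from \eqref{e4}, we find
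\begin{equation}\label{c3}
y_{12}=z\,\frac{y_2-y_1}{z_1-z_2},\qquad
yz_{12}=b_0x+b_1+z\,\frac{Py_1z_2-Qy_2z_1}{z_1-z_2}.
\end{equation}
Equation \eqref{e2} gives two values of $u_{12}$, which agree because $u'_1-u'_2=(z_1-z_2)/z$. Equation \eqref{e4} gives two values of $u''_{12}$, whose difference is a multiple of the second equation in \eqref{c3}. Substitution then gives
\begin{align}
(u'_1-u'_2)(u'_{12}-u-b)&=(Py_1-Qy_2)/y,\label{a2}\\
(u''_1-u''_2)(u''_{12}-u'-b)&=(P+b_0)z/z_1-(Q+b_0)z/z_2.\notag
\end{align}
Thus $(x,y,z)$ solves C3, while $(y,-yu,-u')$ and $(1/z,-u'/z,-u'')$ solve A2, including its removable constant. Every component belongs to one of these three subsystems, which are CAC \cite{H}. Hence \eqref{six} is CAC. At each of the other corners of a face, C3 determines $x,y,z$ and the edge equations determine $u,u',u''$. This gives condition 2.

The equations for $V$ and $X$ follow from \eqref{three}; the constant $b$ drops out. For $U$, put $\beta_{ij}=[P_iV+(u'_{ij}-u-b)V_{ij}]/V_i$, allowing $i=j$. Then \eqref{a2} says that $\beta_{12}=\beta_{21}=(P-Q)/(u_1-u_2)$, and \eqref{e2} gives
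\begin{equation}\label{rec}
V_{ijl}-(u_{ijl}-u-b)V_{ij}+\beta_{ij}V_i=P_iV .
\end{equation}
From these and $V_1-V_2=(u_1-u_2)V$ we get
\begin{align*}
\beta_{11}-\beta_{12}&=(u_{112}-u-b)(u_{11}-u_{12}),\\
T_2\beta_{11}-T_1\beta_{12}&=(u_{112}-u-b)(u_1-u_2).
\end{align*}
Eliminating $\beta_{11}$ yields the regular equation.

Finally, on the square $[0,n]^2$ the generic solution has $4n+6$ free values. It is determined by the $4n$ values of $W$ on the four diagonals together with six more. For $W=X$, take $y(0),y(1),y(2)$ and use \eqref{three}, then take $u,u',u''$ at the origin. For $W=V$, take $u(0),u(1),u(2)$ and use \eqref{three}, then take $x,z,u''$ at the origin. For $W=U$, take $y(0),y(1),y(2)$ and use \eqref{rec}, then take $x,z,u''$ at the origin. So in each case the $4n$ values are independent.
\end{proof}

System \eqref{six} is invariant under $(y,z)\mapsto(cy,z/c)$. By \eqref{e2}, the invariants on any connected set of vertices are generated by the five quantities $x,yz,u,u',u''$ at those vertices. These quantities therefore form a quad system with $k=5$ and $e=2$, which contains the regular and Schwarzian equations. Together with the subsystem $(y,u,u')$, this shows that all the bounds in Theorem \ref{main} are attained.

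\section{One-component forms on the cube}\label{S4}

We now turn to an arbitrary quad system. If it contains one of the equations in the variable $W$, then $W$ solves \eqref{nine} on every coordinate plane. We show that the planes fit together exactly as they do in B2, A2 and C3.

\begin{proposition}\label{cube}
On the generic solution, and for every permutation of the indices,
\begin{equation}\label{cuberel}
\theta_{12}-\theta_{13}=F(W_{12},W_{123})-F(W_{13},W_{123}).
\end{equation}
\end{proposition}

\begin{proof}
Fix generic values at the origin. Let $S_{\pm i}$ be the variety of admissible values at its neighbour in the direction $\pm i$. These edges are independent, and each face at the origin is determined by two of them.

\emph{Step 1: edge potentials.} Centred at the origin, \eqref{nine} reads
\[
F(W_1,W_{12})-F(W_2,W_{12})=\theta^{(1,-2)}-\theta^{(-1,2)}+\Xi^{(-1,-2)}.
\]
The superscripts show the edges on which each term depends, and the first two terms are the values of $\theta$ on those faces. Fixing generic points on the backward edges, in each plane, we obtain functions $\zeta_i^j$ on $S_i$ with
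\begin{equation}\label{leg}
F(W_i,W_{ij})-F(W_j,W_{ij})=\zeta_i^j-\zeta_j^i .
\end{equation}
This determines $W_{ij}$. We also see that
\begin{equation}\label{back}
\theta^{(-1,j)}-\zeta_j^1\ \text{ is a function on $S_{-1}$ alone},\qquad j=2,3.
\end{equation}

\emph{Step 2: $W_i$ and $\zeta_i^j$ are independent functions on $S_i$.} Suppose not; by symmetry this then happens for all $i\neq j$. We claim that $W_{ij}$ is algebraic over $W_i,W_j$ and the values at the origin. If $W_i$ is nonconstant, this follows from \eqref{leg}. If $W_i$ is constant, then $W_{ij}$ is a function on $S_i$ alone and also on $S_j$ alone, hence constant.

Now take a $d$-dimensional cube with generic parameters. By induction on $|I|$, each $W_I$ is algebraic over the origin and the $W_j$, $j\in I$. Indeed, the induction hypothesis at the vertex $i\in I$ shows that $W_I$ depends only on $S_i$ and these $W_j$, and we can use two different values of $i$. So $W$ has at most $k+d$ independent values on the cube.

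For $d=2n$ this cube contains an $n\times n$ square in which each row and column has its own parameter. Specializing these parameters to $P$ and $Q$ cannot raise the rank of the map from initial data to the values of $W$. Hence $4n\le k+2n$ for all $n$, a contradiction.

\emph{Step 3: $\zeta_i^j$ can be chosen independent of $j$.} Take generic $s_1\in S_1$ and $t_0\in\C$. Then take $s_2$ and $s_3$ independently and generically on the level sets $W_{12}=t_0$ and $W_{13}=t_0$. Such triples fill out an irreducible hypersurface $D\subset S_1\times S_2\times S_3$, which dominates $S_1\times S_2$ and $S_1\times S_3$.

It also dominates $S_2\times S_3$. Otherwise, for fixed $s_2$, the function $W_{13}(\cdot,s_3)$ on $S_1$ would equal $W_{12}(\cdot,s_2)$ on an $(e-1)$-dimensional family of generic points $s_3$. But by \eqref{leg} this function determines the two independent quantities $W_3$ and $\zeta_3^1$.

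Thus a nonzero algebraic function of two of the edges has no zero or pole along $D$. Apply \eqref{leg} at the vertex $1$:
\[
F(W_{12},W_{123})-F(W_{13},W_{123})=T_1\zeta_2^3-T_1\zeta_3^2 .
\]
By Step 2 at that vertex, the right-hand side does not vanish on $D$. Since $W_{12}=W_{13}$ on $D$, it follows that $W_{123}=\infty$ there in the regular and modified cases, and $W_{123}=W_{12}$ in the Schwarzian case. The same equation at the vertex $2$ has a finite right-hand side, and this forces $W_{23}=t_0$ on $D$.

Put $\ell_i^j=\zeta_i^j-F(W_i,t_0)$. We have shown that $\ell_i^j=\ell_j^i$ on $D$ for all three pairs. For fixed $s_1$ and $t_0$, the points $s_2$ and $s_3$ vary independently. Hence $\ell_2^3$ is constant on the level sets of $\ell_2^1$, that is,
\[
d\zeta_2^1\wedge d\zeta_2^3-(\partial_sF)(W_2,t_0)\,dW_2\wedge d(\zeta_2^3-\zeta_2^1)=0 .
\]
As $\partial_sF$ depends on $t_0$, both wedge products vanish. By Step 2, $\zeta_2^3-\zeta_2^1$ is constant. Likewise $\zeta_3^2-\zeta_3^1$ is constant. We may add a common constant to each pair in \eqref{leg}, and so make both differences zero. Then all six $\ell_i^j$ agree on $D$, which gives $\zeta_1^2=\zeta_1^3$. We drop the superscripts.

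\emph{Step 4.} Let $\delta_1$ be the difference of the two sides of \eqref{cuberel}, and let $\delta_2,\delta_3$ be its cyclic versions. By \eqref{leg} and \eqref{back} at the vertex $i$, $\delta_i$ is a function on $S_i$ alone. Since $\delta_1+\delta_2+\delta_3=0$, all three are constant.

Use $W,W_i,\zeta_i$ as initial data for \eqref{three}. That system is CAC, so there is a value $t^*$ which, put in place of $W_{123}$, makes all three $\delta_i$ vanish. With $q(s)=F(s,t^*)-F(s,W_{123})$ we then have $\delta_1=q(W_{12})-q(W_{13})$, and cyclically.

If $W_{123}\ne t^*$, then $q$ (or $e^q$ in the Schwarzian case) is a M\"obius function. Constancy of the $\delta_i$ then makes the following ratio constant, in the three cases respectively:
\begin{gather*}
\frac{W_{12}-W_{13}}{W_{12}-W_{23}}=\frac{W_2-W_3}{W_1-W_3},\qquad
\frac{W_{12}^{-1}-W_{13}^{-1}}{W_{12}^{-1}-W_{23}^{-1}}=\frac{\zeta_2-\zeta_3}{\zeta_1-\zeta_3},\\
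\frac{(W_{12}-W_{13})(t^*-W_{23})}{(W_{12}-W_{23})(t^*-W_{13})}
=\frac{e^{-\zeta_2}-e^{-\zeta_3}}{e^{-\zeta_1}-e^{-\zeta_3}}\,e^{\theta_{23}-\theta_{13}} .
\end{gather*}
The right-hand sides come from \eqref{leg}. By Step 2 none of them is constant; the last depends on $W_1$ through $\theta_{13}$ when the $\zeta_i$ are fixed. Hence $W_{123}=t^*$.
\end{proof}

\section{Lax pairs}\label{S5}

Let $P,Q$ be generic complex numbers and $R$ an indeterminate. Let $\K$ be the field generated over $\C$ by the generic solution on the $(1,2)$-plane, and put $T=T_1T_2$. Then $R$ is transcendental over $\K$. Write $P(j)=P$ for even $j$ and $P(j)=Q$ for odd $j$.

\subsection{The spectral problems}

To each of $U,V,X$ we attach a recurrence along the staircase,
\begin{equation}\label{spec}
A(j)\varphi(j+3)+B(j)\varphi(j+2)+C(j)\varphi(j+1)=(P(j)-\lambda)\varphi(j).
\end{equation}
We give the coefficients for $j=0$; the others follow by shifting, with $1\leftrightarrow2$ for odd $j$:
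\begin{align*}
U:\quad&A=1,&&C=\frac{P-Q}{U_1-U_2},&&B=b+U(0)-U(3),\\
V:\quad&A=1,&&C=\frac{(P-Q)V}{V_1-V_2},&&B=-\frac{V(3)}{V(2)}-\theta_{12},\\
X:\quad&A=\frac{e^{\theta_{12}}}{X(3)-X(2)},&&C=\frac{(P-Q)(X_2-X)}{X_2-X_1},&&B=P-\gamma'-A-C.
\end{align*}
In each case the $W(j)$ and $C(j)$ are algebraically independent. The definitions of $\theta$ give
\begin{equation}\label{ids}
\begin{split}
V_{12}\theta_{12}&=CV_1-(P-\gamma)V,\\
e^{\theta_{12}}&=b_0X+b_1+(P-\gamma')(X-X_{12})+C(X_{12}-X_1),
\end{split}
\end{equation}
in the modified and Schwarzian cases. So $\varphi=V$ solves its problem at $\lambda=\gamma$. The row vector $\varphi=(1,X)$ solves its problem when $\lambda$ acts as right multiplication by
\[
J=\begin{pmatrix}\gamma'&-b_1\\0&\gamma'-b_0\end{pmatrix}.
\]

Let $L_W(\lambda)$ be the matrix that takes $(\varphi(0),\varphi(1),\varphi(2))^t$ to $(\varphi(2),\varphi(3),\varphi(4))^t$. It is polynomial in $\lambda$, with determinant $(P-\lambda)(Q-\lambda)/(A(0)A(1))$. An object $\sigma$ on which matrices act is called \emph{horizontal} if $T\sigma=L_W\sigma$.

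Now define $\varphi$ along the staircase by
\[
\frac{\varphi_i}{\varphi}=U_i-U_3,\qquad
\frac{\varphi_i}{\varphi}=\frac{V_i-V_3}{V},\qquad
\frac{\varphi_i}{\varphi}=\frac{X_i-X_3}{X-X_3},
\]
in the three cases. Substitute this into \eqref{spec} with $\lambda=R$, and use \eqref{ids} on the faces $12$ and $13$. The value $W(3)$ cancels, and what remains is \eqref{cuberel}. By Proposition \ref{cube}, the next layer of the lattice therefore provides a point $s_W=[\varphi(0):\varphi(1):\varphi(2)]$ that is horizontal for $L_W(R)$.

\subsection{Holonomy}

Let $\U=\C(U(j),C(j):j\in\mathbb Z)$ be the field belonging to the regular problem. Let $\pi\in\C[\lambda]$ satisfy $\pi(P)\pi(Q)\ne0$, and put $\G=SL_3(\C[\lambda]/\pi)$.

\begin{lemma}\label{orbit}
Let $GL_3(\C[\lambda]/\pi)$ act on a variety $Y$. Let $\sigma$ be a point of $Y$, with coordinates in an extension of $(\U,T)$, that is horizontal for $L_U$. Then $\trdeg\U(\sigma)/\U\ge\dim\G\sigma$.
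\end{lemma}

\begin{proof}
We first find the transfer matrices of \eqref{spec} with $A=1$ and $C=0$. Write $\mu=P-\lambda$ and $\nu=Q-\lambda$. Six steps with $B=0$ give the scalar $\mu\nu$. If instead $B(j)=-t$ for one $j\in\{0,1,2\}$, they give $\mu\nu$ times
\begin{equation}\label{gens}
1+t\mu^{-1}E_{13},\qquad 1+t\mu\nu^{-1}E_{21},\qquad 1+t\nu\mu^{-1}E_{32},
\end{equation}
respectively. After a diagonal conjugation the generators are $\mu^{-1}E_{13}$, $E_{21}$ and $E_{32}$. The Lie algebra they generate contains $\mu^{-l}sl_3$ for all $l\ge1$, so it is $sl_3(\C[\lambda]/\pi)$.

The group $\G$ is connected and perfect. By \cite[\S2.2--2.3]{B}, each of its elements is therefore a product of boundedly many commutators of words of bounded length in \eqref{gens}. In such a product the parameters $t$ of each of the three types sum to zero. Hence the corresponding sequence $B(j)$ equals $b+U(j)-U(j+3)$ for a sequence $U(j)$ that differs from $bj/3$ only on a stretch of bounded length.

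Let $Z\subset Y$ be the locus of $\sigma$ over $\U$, so that $\dim Z=\trdeg\U(\sigma)/\U$. It is defined over the variables with $|j|\le s$, for some $s$. Then $T^nZ$ is defined over those with $|j-2n|\le s$, and $T^nZ=H_nZ$, where $H_n$ is the transfer matrix from $0$ to $2n$.

The matrix $H_n$ is polynomial in the variables in between and has constant determinant. So the identity persists when these variables are specialized. For large $n$, the specializations above give $H_n=H''gH'$, with $H',H''$ fixed and $g\in\G$ arbitrary. Since $\G$ is normal, $Z$ is $\G$-invariant, and it contains the orbit of $\sigma$.
\end{proof}

\begin{lemma}\label{irred}
Let $W$ be $U$, $V$ or $X$, and let $Y$ be the projective space of an irreducible representation of $GL_3$. Every closed subset of $Y$ that is defined over $\K(R)$ and horizontal for $L_W(R)$ is $SL_3$-invariant.
\end{lemma}

\begin{proof}
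Let $W=U$. The forms of high degree that vanish on the subset give a horizontal point $\sigma(R)$ of a Grassmannian. It is rational in $R$ and involves a finite number $M$ of coefficients from $\K$. Suppose that it is not fixed by $SL_3$. Then neither is $\sigma(r)$, for all but finitely many $r\in\C$. Apply Lemma \ref{orbit} to $(\sigma(r_0),\dots,\sigma(r_M))$, with distinct $r_l$ and $\pi=\prod(\lambda-r_l)$. This gives $M\ge M+1$, a contradiction. The argument works over any extension $\K$ of $(\U,T)$.

For $W=V$, adjoin three transcendentals $U(0),U(1),U(2)$ to $\K$. Define $U(j+3)=U(j)+b-B(j)$, and extend $T$ accordingly. The problem becomes a regular one. On any range of $j$ around the origin, the lists
\[
\{V(j),C(j);U(0),U(1),U(2)\}\quad\text{and}\quad\{U(j),C(j);V(0),V(1),V(2)\}
\]
have equal length and generate the same field. So the $U(j),C(j)$ are independent, and the first case applies.

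For $W=X$, adjoin $V(0),V(1),V(2)$ and define $V(j+3)=A(j)V(j)$. The gauge transformation $\varphi\mapsto V\varphi$ gives the modified problem with $\gamma=\gamma'$, and its data are independent by the same count.
\end{proof}

\subsection{Gauge equivalence}

\begin{proposition}\label{gauge}
Suppose that $e\le3$ and that the system contains the regular equation in $U$ and another of the equations in $W$. Then there are a matrix $G$ over $\K[\lambda]$ with $\det G\ne0$, and $\rho\in\K^*$, such that
\begin{equation}\label{G}
(TG)\,L_W=\rho\,L_U\,G .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma\subset\PP_U\times\PP_W$ be the locus of $(s_U,s_W)$ over $\K(R)$, where $\PP_U$ and $\PP_W$ are projective planes. It is horizontal. The next layer is determined by the plane and one edge, so $\dim\Gamma\le e\le3$. By Lemma \ref{irred}, neither plane has a nonempty proper horizontal closed subset. In particular, both projections of $\Gamma$ are onto.

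Suppose that $\dim\Gamma=2$. The points of $\PP_U$ over which $\Gamma$ is not finite and \'etale form a proper horizontal closed set, so there are none. A projective plane is simply connected. Hence, over the algebraic closure, $\Gamma$ is a disjoint union of graphs of surjective morphisms $\PP_U\to\PP_W$. Their ramification loci also form a proper horizontal closed set, so these morphisms are linear isomorphisms. Two linear isomorphisms always agree at some point. Thus there is only one graph, and it is defined over $\K(R)$.

Writing $\lambda$ for $R$, we obtain \eqref{G} with $\rho\in\K(\lambda)$. Scale $G$ so that its entries are coprime polynomials. Then $\rho$ is a unit at every prime other than $\lambda-P$ and $\lambda-Q$. It is a unit at these two as well, by taking determinants, since $T$ preserves the order of vanishing at $P$ and $Q$. So $\rho\in\K^*$.

Suppose now that $\dim\Gamma=3$. The fibres of $\Gamma$ over $\PP_W$ are curves of some degree $d\ge1$ in $\PP_U$. They sweep out an irreducible horizontal subvariety, of dimension at most two, in the space of such curves. By Lemma \ref{irred} it is $SL_3$-invariant. It therefore contains the unique closed orbit, the surface of $d$-fold lines, and so equals it. The generic fibre is reduced, so $d=1$.

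We thus have a dominant horizontal rational map from $\PP_W$ to the dual plane of $\PP_U$. By the two-dimensional case, applied to its graph, this map is linear. So $(TG)L_W=\rho\,(L_U^t)^{-1}G$ for some invertible $G$ over $\K(\lambda)$. Taking determinants gives $3\operatorname{ord}_{P}\rho=2$, which is impossible.
\end{proof}

\subsection{Counting the components}

We now prove the bounds in Theorem \ref{main}. Let $\mathcal O\subset\K(\lambda)$ be the ring of functions regular at $\gamma$, $\gamma'$ and $\gamma'-b_0$, and put $\g=sl_3(\mathcal O)$. Let $\pi$ be a high power of $(\lambda-\gamma)(\lambda-\gamma')(\lambda-\gamma'+b_0)$.

\paragraph{The point defined by $X$.}
Let $\Lambda_2$ be the space of $3\times2$ matrices over $\mathcal O$. Let $\ev$ be the evaluation $\sum\Psi_l\lambda^l\mapsto\sum\Psi_lJ^l$, and let $\Phi$ be the matrix with rows $(1,X(j))$, $j=0,1,2$. Then $T\Phi=\ev(L_X\Phi)$. So the $\K$-spaces
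\[
\Lambda_0=\ker\ev\ \subset\ \Lambda_1=\Lambda_0+\K\Phi\ \subset\ \Lambda_2
\]
are horizontal for $L_X$. By \eqref{G}, the spaces $G\Lambda_i$ are horizontal for $L_U$. Taken modulo $\pi\Lambda_2$, they form a horizontal point $\sigma_X$ of a flag variety.

The stabilizer of the chain $G\Lambda_i$ in $sl_3(\K(\lambda))$ is $\mathfrak a=G\mathfrak sG^{-1}$, where
\[
\mathfrak s=\{\xi\in\g:\ev(\xi\Phi)\in\K\Phi\}.
\]
Since $\Phi$ has rank two, $\xi\Phi$ already runs through all $3\times2$ matrices over $\K$ for $\xi\in sl_3(\K)$. Hence $\mathfrak s$ has codimension $5$ in $\g$. It contains an element with eigenvalues $1,1,-2$, namely one with $\xi\Phi=\Phi$.

\paragraph{The point defined by $V$.}
Take $\Lambda_2'=\mathcal O^3$, $\Lambda_0'=(\lambda-\gamma)\mathcal O^3$ and $\Phi'=(V(0),V(1),V(2))^t$. Let $G',\rho'$ be given by Proposition \ref{gauge}, and let $\kappa$ be the leading coefficient of $\det G'$. Since $\det L_V=\det L_U$, we have $T\kappa=\rho'^3\kappa$. So the flag $G'\Lambda_0'\subset G'\Lambda'_2$ modulo $\pi$, together with the tensor
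\[
\kappa^{-1}(G'\Phi')^{\otimes3}\in(G'\Lambda_2'/G'\Lambda_0')^{\otimes3},
\]
is a horizontal point $\sigma_V$. Its stabilizer is $\mathfrak a'=G'\mathfrak s'G'^{-1}$, where $\mathfrak s'=\{\xi\in\g:\xi(\gamma)\Phi'=0\}$ has codimension $3$ in $\g$.

\paragraph{Lower bound for the orbits.}
For commensurable $\K$-spaces put
\[
[\mathfrak b:\mathfrak c]=\dim\mathfrak b/(\mathfrak b\cap\mathfrak c)-\dim\mathfrak c/(\mathfrak b\cap\mathfrak c).
\]
This index is additive. Conjugation has determinant $1$ on $sl_3(\K(\lambda))$, so $[\g:G\g G^{-1}]=0$. Therefore
\[
\dim\G\sigma_X=\dim\g/(\g\cap\mathfrak a)\ge[\g:\mathfrak a]=5,
\]
and likewise $\dim\G\sigma_V\ge3$. Every element of $\mathfrak a'$ has a determinant that vanishes at $\gamma$, whereas $\mathfrak a$ has an element of determinant $-2$. Hence $\mathfrak a\not\subset\mathfrak a'$, and
\[
\dim\G(\sigma_X,\sigma_V)\ge[\g:\mathfrak a\cap\mathfrak a']\ge6 .
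\]

\paragraph{Upper bound.}
By Lemma \ref{orbit}, it remains to show that $\trdeg\U(\sigma)/\U\le k$ for every horizontal point $\sigma$ with coordinates in $\K$.

Let $\K_+$, $\K_-$ and $\K_0$ be generated by the staircase vertices with $j\ge0$, $j\le0$ and $j=0$. The fields $\K_+$ and $\K_-$ are algebraically independent over $\K_0$. The point $\sigma$ involves finitely many staircase vertices, and $C(j)$ involves only the vertices $j,j+1,j+2$.

Transporting $T^n\sigma$ back to the origin, for large $n$, shows that $\sigma$ is defined over $\K_+$. Transporting $T^{-n}\sigma$ forward shows that it is defined over $\K_-(U(1),U(2),C(-1))$. By independence, $\sigma$ then has transcendence degree at most $1$ over $\K_0(U(1),U(2))$. This last field has transcendence degree at most $k-1$ over $\C(U(0),U(1),U(2))\subset\U$. The total is at most $k$, and Theorem \ref{main} is proved.\qed

\section{Bilinear structure of C3$_{b_1}$}\label{S6}

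\subsection{The bilinear form}

The equation C3$_{b_1}$ is \eqref{c3} with $b_0=0$. Let $b_1\ne0$, $PQ\neq0$ and $P\neq Q$. Choose a cubic $c(s)=s^3+c_2s^2+c_1s$ with $c_1\ne0$, and write $P=c(p)$, $Q=c(q)$. Put
\begin{equation}\label{tr}
y=\frac{b_1}{c_1}\,p^{-n}q^{-m}\,\frac gf,\qquad z=p^nq^m\,\frac hf,
\end{equation}
and consider
\begin{subequations}\label{bil}
\begin{align}
(p-q)f_{12}h&=pf_2h_1-qf_1h_2,\label{b1}\\
(p-q)g_{12}f&=pg_2f_1-qg_1f_2,\label{b2}\\
(p-q)(pq\,gh_{12}-c_1ff_{12})&=\frac{qP}{p}\,g_1h_2-\frac{pQ}{q}\,g_2h_1.\label{b3}
\end{align}
\end{subequations}
Formally this is the confluent case of the bilinear form of C3$_{b_0}$ in \cite{HZ}. There the two auxiliary parameters are distinct, and the seed solution has a pole when they meet.

\begin{theorem}
Through \eqref{tr}, the nowhere vanishing solutions of \eqref{bil} give exactly the solutions of C3$_{b_1}$ with $yz(z_1-z_2)\ne0$. The solution determines $(f,g,h)$ up to a common factor $\alpha(n)\beta(m)$.
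\end{theorem}

\begin{proof}
With $\Delta=ff_{12}/(f_1f_2)$, equations \eqref{b1} and \eqref{b2} say that
\[
z_1-z_2=(p-q)\Delta z,\qquad y_2-y_1=(p-q)\Delta y_{12}.
\]
Given \eqref{b1}, equation \eqref{b2} is therefore equivalent to the first equation of \eqref{c3}, and \eqref{b3} to the second. Conversely, given $y$ and $z$, the first formula prescribes $\Delta\neq0$. This determines $f$ up to $\alpha(n)\beta(m)$, and \eqref{tr} then defines $g$ and $h$.
\end{proof}

\subsection{Casoratian solutions}

Let $E$ be the shift in an auxiliary variable $l$. Let $\psi(n,m,l)\in\C^N$ satisfy
\[
\psi_1=(p+E)\psi,\qquad\psi_2=(q+E)\psi,\qquad c(-E)\psi=K\psi,
\]
with a constant invertible matrix $K$. Solitons correspond to diagonal $K$. The $j$th entry of $\psi$ is then a combination of the terms $(p-\omega)^n(q-\omega)^m(-\omega)^l$ over the roots of $c(\omega)=K_{jj}$. We denote a Casoratian by the values of $l$ in its columns.

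\begin{theorem}
The three consecutive Casoratians
\[
g=|{-1},0,\dots,N-2|,\qquad f=|0,1,\dots,N-1|,\qquad h=|1,2,\dots,N|
\]
solve \eqref{bil}. With $r=|{-1},1,2,\dots,N-1|$, the third component of C3 is
\[
x=\frac{b_1}{c_1}\Bigl(\frac np+\frac mq-\frac rf\Bigr).
\]
\end{theorem}

\begin{proof}
For a list $S$ of numbers, let $\tau[S]$ be the Casoratian $f$ formed from $\prod_{s\in S}(s+E)\psi$. We use two Pl\"ucker relations of the discrete KP hierarchy (cf.\ \cite{OHTI}). For $I=(s_1,s_2,s_3)$,
\begin{gather}
(s_1-s_2)\,\tau[s_1,s_2]\,\tau[s_3]+\text{cyclic}=0,\label{hm}\\
\tau[a,a']\,\tau[I]=\sum_{i=1}^3\frac{(s_i-a)(s_i-a')}{\prod_{j\ne i}(s_i-s_j)}\,\tau[a,a',s_i]\,\tau[I\setminus s_i].\label{pl}
\end{gather}

To verify them we may assume that the columns and parameters are generic. Choose monic polynomials $\chi_i$ of degree $N+i$ with $\chi_i(-E)\psi=0$ at $l=0$. Consider the map $\chi\mapsto(\chi(-E)\psi,\chi(s_1),\dots,\chi(s_d))$ on polynomials of degree less than $N+d$. Compute its determinant in a basis containing the $\chi_i$, and in one containing $N$ multiples of $\prod(s-s_j)$. This gives
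\[
\tau[s_1,\dots,s_d]\prod_{i<j}(s_j-s_i)=f\det\bigl(\chi_{i-1}(s_j)\bigr).
\]
Now \eqref{hm} is the vanishing of the determinant with rows $\chi_0,\chi_1,\chi_0$ evaluated on $I$. Equation \eqref{pl} is the expansion, along the last row, of the determinant with rows $\chi_0,\chi_1,\chi$ evaluated on $I$, where $\chi(s)=\det(\chi_i(a),\chi_i(a'),\chi_i(s))$.

Take $I=(p,q,0)$. Then \eqref{hm} is \eqref{b1}, and its backward shift in $l$ is \eqref{b2}. Let $a,a'$ be the nonzero roots of $c$. Then $E(a+E)(a'+E)\psi=-K\psi$, so $\tau[a,a',S]=\det(-K)\,E^{-1}\tau[S]$. This turns \eqref{pl} into \eqref{b3}.

Finally, apply $E^{-1}$ to \eqref{hm} with $I=(p,s,0)$, and differentiate at $s=0$. We get $p(r_1f-rf_1)=ff_1-g_1h$, which is $x_1-x=y_1z$. The other direction is the same.
\end{proof}

\section{Conclusions}

We have answered two questions raised in \cite{HZ}. The missing bilinear form is \eqref{bil}. The minimal numbers of components, among quad systems with $e\le3$, are as follows.
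\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Equations contained & Minimal $k$ & Attained by\\ \hline
regular and modified & 3 & A2\\
regular and Schwarzian & 5 & \eqref{six} modulo scaling\\
all three & 6 & \eqref{six}\\ \hline
\end{tabular}
\end{center}
The lower bounds concern autonomous systems whose initial data are constrained only along edges, as in the usual CAC test. We have not treated systems with further constraints linking three vertices of a face. It would also be natural to seek the corresponding numbers for the higher members of the lattice Gel'fand--Dikii hierarchy.

\end{document}
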